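\documentclass[aps,pre,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\B}[1]{{\bm{#1}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\el}{\mathrm{el}}

\begin{document}
\title{Direct Measurement of Dipole Screening in the Presence of Random Plastic Events}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anomalous displacement fields in amorphous solids are attributed to screening by dipoles. The screening parameter $\kappa$ is currently obtained by dividing the dipole field by the displacement, or by fitting. These methods do not separate screening dipoles from the dipoles that accompany any plastic quadrupole. In this Letter we first solve for the effect of independent, uniformly distributed quadrupoles. When these dominate the response, the direct measurement in a disk of radius $R$ returns a median $\kappa^2R^2=18$ although the true $\kappa$ is zero, and fits lock onto the resonances of the system. Second, we derive a measurement that accounts for this background. It uses two integrals of the displacement and no derivatives, and it attains the Cram\'er-Rao bound for weak noise or for many samples. Finally we give a test for screening that is exact at unknown noise strength, for any shape in two or three dimensions. For even screening it is locally the most powerful such test.
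\end{abstract}
\maketitle

{\bf Introduction:} The response of an elastic body to a small imposed displacement is fixed by its moduli and its shape. An amorphous solid responds also through plastic events, each acting on its surroundings as an Eshelby quadrupole \cite{Esh}. The theory of anomalous elasticity \cite{Lem} proposes that the divergence of the quadrupole density, known as the dipole field, is proportional to the displacement. This introduces an inverse length $\kappa$, and it leads to oscillating profiles that have been seen in experiments and simulations \cite{Mon22,Cha}. Bhowmik, Moshe and Procaccia \cite{BMP} computed the dipole field directly from the displacement, and obtained $\kappa$ as a ratio of two integrals. Their approach has since been extended to loops in sheared samples \cite{Mon23} and to pointwise maps \cite{Fu26}, and the theory has acquired a second, odd, parameter \cite{Coh,Fu24,KSP}.

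Several findings call for a closer look at these measurements. The measured screening length scales with the size of the system \cite{Jin,TOB}. Fitted parameters lie near values where the analytic solution is singular, a fact that was proposed as a selection principle \cite{Kaur}. An elastoplastic model, on the other hand, shows no dipole screening \cite{TOB}. Now every quadrupole carries a dipole field, whether or not it responds to the displacement. A measurement of screening must therefore separate induced dipoles from a random background, and to our knowledge no existing method does so. Below we compute this background and construct a measurement that takes it into account.

{\bf Brief review of the theory:} Consider a smooth bounded body $\Omega$ in $D=2$ or $3$ dimensions, with the displacement $\B d$ prescribed on its boundary. The Lam\'e moduli $\lambda,\mu$ are uniform and known, and we write $M=\lambda+2\mu$. If $\B\tau$ is the quadrupole density, in units of stress, force balance reads
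\begin{equation}
\cL\B d\equiv\mu\nabla^2\B d+(\lambda+\mu)\nabla(\nabla\cdot\B d)=\nabla\cdot\B\tau\equiv\B P\ .
\label{navier}
\end{equation}
We denote by $\B d_\el$ the solution with $\B P=0$, and by $\B y=\B d-\B d_\el$ the anomalous part. Dipole screening is the relation $\B P=-K\B d$. In two dimensions $K=K_e+K_oJ$, where $J$ is the rotation by $90^\circ$. Unless stated otherwise we take the screening to be even, $K=K_e=M\kappa^2$.

In the inflation protocol the solid fills $a<r<R$. The angle averaged radial displacement $u(r)$ obeys $u(a)=d_0$ and $u(R)=0$, and we write $y=u-u_\el$. Define
\begin{equation}
\begin{split}
(f,g)&=\int_a^R fg\,r^{D-1}dr\ ,\\
Af&=-r^{-D}\big[r^{D+1}(f/r)'\big]'\ .
\end{split}
\label{A}
\end{equation}
Then $\cL(f\hat{\B r})=-M(Af)\hat{\B r}$, and in two dimensions also $\cL(f\hat{\B\theta})=-\mu(Af)\hat{\B\theta}$. The screened profile $F_\kappa$ solves $AF_\kappa=\kappa^2F_\kappa$. For $D=2$ it is
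\begin{equation}
F_\kappa(r)=d_0\,\frac{C(\kappa r,\kappa R)}{C(\kappa a,\kappa R)}\ ,
\label{F}
\end{equation}
with $C(s,t)=J_1(s)Y_1(t)-Y_1(s)J_1(t)$.

Let $e_n$ be the orthonormal eigenfunctions of $A$ that vanish on both walls, with eigenvalues $\kappa_1^2<\kappa_2^2<\dots$, and let $G=A^{-1}$ with these boundary conditions. We write $x_n=(e_n,u)$ and $y_n=(e_n,y)$. Integration by parts gives
\begin{equation}
\begin{split}
x_n^\el\equiv(e_n,u_\el)&=a^{D-1}d_0\,e_n'(a)/\kappa_n^2\neq0\ ,\\
(e_n,F_\kappa)&=\frac{\kappa_n^2\,x_n^\el}{\kappa_n^2-\kappa^2}\ .
\end{split}
\label{modes}
\end{equation}
The $\kappa_n$ are thus the resonances of the screened solution. For $D=2$ and $a\ll R$ they approach the zeros of $J_1(\kappa R)$, with $\kappa_1R\simeq3.83$.

{\bf Two examples for further analysis:} The direct measurement of Ref.~\cite{BMP} divides the radial integral of the dipole flux by that of the displacement flux. In our notation it is
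\begin{equation}
\hat\kappa_\phi^2=\frac{(\phi,Au)}{(\phi,u)}\ ,
\label{ratio}
\end{equation}
with the weight $\phi=1$. Derivatives taken at a resolution $h$ are not available right at the walls. We represent this by letting $\phi$ fall from 1 to 0 within a distance $h$ of each wall. A narrow weight describes the measurement on a single loop.

Reference~\cite{BMP} analyzed a simulation with $a=4.8$, $R=72.2$ and an experiment with $a=133.3$, $R=3478$. Equation~(\ref{ratio}) gave $\kappa R=3.60$ and $5.08$, and fits to Eq.~(\ref{F}) gave $3.79$ and $5.11$. We shall ask what these procedures return when $\kappa=0$.

{\bf Theory-independent measurement of dipoles:} Let $\B\varphi$ be any smooth field that vanishes on the boundary. Since $\B y$ vanishes there too, Betti's reciprocity gives
\begin{equation}
\int_\Omega\B\varphi\cdot\B P\,dV=\int_\Omega\B y\cdot\cL\B\varphi\,dV\ .
\label{weak}
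\end{equation}
This is the method of virtual fields \cite{VFM}. It measures $\B P$ in any geometry without differentiating the data.

Two consequences show that knowing $\B P$ does not establish screening. First, for any smooth displacement field the choice $\B\varphi=\B y$ gives
\begin{equation}
\int_\Omega\B y\cdot\B P\,dV\le-\Lambda_1\int_\Omega|\B y|^2dV\ ,
\label{anti}
\end{equation}
where $\Lambda_1>0$ is the lowest eigenvalue of $-\cL$. On average the dipole field is always antiparallel to the anomalous displacement.

Second, let $\B\tau$ be traceless and let $q(r)$ be the angle average of $\tau_{rr}$. The angle average of $P_r$ is $r^{-D}(r^Dq)'$, so Eqs.~(\ref{navier}) and (\ref{A}) integrate to
\begin{equation}
q(r)=M\big[r\,(u/r)'-c\,r^{-D}\big]\ ,
\label{invert}
\end{equation}
with $c$ a constant. Every profile is therefore the unscreened elastic response to some arrangement of quadrupoles. Screening can be identified only with the help of a statistical assumption about the quadrupoles that do not screen.

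{\bf Dipoles without screening:} We add to the induced dipoles $N$ fixed quadrupoles,
\begin{equation}
\B P=-K\B d+\nabla\cdot\sum_{i=1}^N\B Q_i\,\delta(\B r-\B r_i)\ .
\label{model}
\end{equation}
The positions are independent and uniform in $\Omega$. The $\B Q_i$ are symmetric and traceless, independent of each other and of the positions, and share an isotropic distribution with finite variance. Inserting Eq.~(\ref{model}) in Eq.~(\ref{weak}) we find
\begin{equation}
\begin{split}
\xi[\B\varphi]&\equiv-\int_\Omega\big(\B y\cdot\cL\B\varphi+\B\varphi\cdot K\B d\big)dV\\
&=\sum_i\B Q_i:\tilde{\B\varepsilon}_\varphi(\B r_i)\ ,
\end{split}
\label{xi}
\end{equation}
where $\tilde{\B\varepsilon}_\varphi$ is the traceless strain of $\B\varphi$. By isotropy $\langle\B Q\rangle=0$, and the covariance of $\B Q$ is a multiple of the identity on the $(D-1)(D+2)/2$ dimensional space of traceless symmetric tensors. Hence $\langle\xi\rangle=0$ and
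\begin{equation}
\begin{split}
\langle\xi[\B\varphi]\xi[\B\psi]\rangle&=s^2\int_\Omega\tilde{\B\varepsilon}_\varphi:\tilde{\B\varepsilon}_\psi\,dV\ ,\\
s^2&=\frac{2N\langle\B Q:\B Q\rangle}{(D-1)(D+2)|\Omega|}\ .
\end{split}
\label{cov}
\end{equation}
These moments are exact for every $N$. When $N\to\infty$ at fixed $s$, with the $\B Q_i$ scaled by $N^{-1/2}$, any finite set of $\xi$'s becomes Gaussian by the central limit theorem. Statements about distributions refer to this limit unless we say otherwise.

For $\B\varphi=\phi(r)\hat{\B r}$ one has $\tilde{\B\varepsilon}_\varphi=r(\phi/r)'(\hat{\B r}\hat{\B r}-\B 1/D)$. Comparing with Eq.~(\ref{A}),
\begin{equation}
\int_\Omega\tilde{\B\varepsilon}_\varphi:\tilde{\B\varepsilon}_\psi\,dV=\frac{D-1}{D}\,\omega_D\,(\phi,A\psi)\ ,
\label{key}
\end{equation}
with $\omega_2=2\pi$ and $\omega_3=4\pi$. The covariance of the noise is thus proportional to the elastic operator itself. Taking $\phi=e_n$ in Eq.~(\ref{xi}) we obtain
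\begin{equation}
(\kappa_n^2-\kappa^2)\,x_n-\kappa_n^2\,x_n^\el=\sigma\kappa_nZ_n\ ,
\label{master}
\end{equation}
where $\sigma^2=(D-1)s^2/(D\omega_DM^2)$. The $Z_n$ are uncorrelated, with zero mean and unit variance, and they are independent normal variables in the Gaussian limit. In two dimensions the fields $e_n\hat{\B\theta}$ give a second set of variables, uncorrelated with the first, with $\sigma$ replaced by $\sigma_\theta=\sigma M/\mu$.

We now set $\kappa=0$. Then $y_n=\sigma Z_n/\kappa_n$, so that $\langle y(r)y(r')\rangle=\sigma^2G(r,r')$. For $D=2$ and $r\le r'$,
\begin{equation}
G(r,r')=\frac{(r^2-a^2)(R^2-r'^2)}{2rr'(R^2-a^2)}\ .
\label{green}
\end{equation}
In other words $ry(r)$ is a Brownian bridge in the variable $r^2$. Its principal components are the $e_n$, which are exactly the resonant profiles of the screening theory. Long-ranged displacement correlations due to random stresses are well known \cite{DL}, as are Bessel expansions of weighted bridges \cite{DM}. The effects that follow are akin to spurious regression in time series \cite{Phi}.

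The competition between inflation and noise is measured by $\beta=d_0a/(\sigma R)$. For $D=2$ and $a\ll R$,
\begin{equation}
\beta=\frac{2\sqrt2\,\pi Mad_0}{\sqrt{N\langle\B Q:\B Q\rangle}}\ .
\label{beta}
\end{equation}
This does not contain $R$, so the noise can dominate even when the density of quadrupoles vanishes in the thermodynamic limit. It then imitates screening in three ways.

(i) {\em The direct measurement returns a finite $\kappa$.} The numerator of Eq.~(\ref{ratio}) equals $(A\phi,y)$. Its variance is $\sigma^2(\phi,A\phi)$, the variance of $(\phi,y)$ is $\sigma^2(\phi,G\phi)$, and their covariance is $\sigma^2(\phi,\phi)$. Regressing the first variable on the second gives
\begin{equation}
\hat\kappa_\phi^2=\kappa_*^2\Big[1-\frac{(\phi,u_\el)}{(\phi,u)}\Big]+\frac{\gamma\sigma\sqrt{(\phi,G\phi)}}{(\phi,u)}\,Z\ .
\label{null}
\end{equation}
Here $Z$ is a standard normal variable independent of $(\phi,u)$, and
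\begin{equation}
\kappa_*^2=\frac{(\phi,\phi)}{(\phi,G\phi)}\ge\kappa_1^2\ ,\qquad
\gamma^2=\frac{(\phi,A\phi)}{(\phi,G\phi)}-\kappa_*^4\ .
\label{kstar}
\end{equation}
For $d_0/\sigma\to0$ the last term in Eq.~(\ref{null}) is $\gamma$ times a ratio of independent standard normal variables. Hence $\hat\kappa_\phi^2$ has a Cauchy distribution with median $\kappa_*^2$ and half width $\gamma$. No choice of weight brings the median below $\kappa_1^2$. Averaging the estimates over samples does not help, since the mean of independent Cauchy variables has the same law.

For $h\to0$ the median tends to $(1,1)/(1,G1)$. With $D=2$, $\zeta=a/R$ and lengths in units of $R$,
\begin{equation}
G1=-\frac{r^2}{3}+\frac{(1+\zeta+\zeta^2)\,r-\zeta^2/r}{3(1+\zeta)}\ ,
\end{equation}
as one checks by applying $A$. Integrating and restoring units,
\begin{equation}
\kappa_*^2R^2=\frac{18\,(1+\zeta)^2}{(1-\zeta)^2(1+4\zeta+\zeta^2)}\ \xrightarrow[\zeta\to0]{}\ 18\ .
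\label{eighteen}
\end{equation}
For $D=3$ and $\zeta\to0$ one has $G1=(r-r^2)/4$ and $\kappa_*^2R^2=80/3$. The width diverges as $h\to0$, because
\begin{equation}
(\phi,A\phi)\ge\int_{R-h}^R\phi'^2r^{D-1}dr\ge\frac{(R-h)^{D-1}}{h}\ .
\label{width}
\end{equation}
For a single loop of width $h$ in two dimensions, with $a,h\ll r\ll R$, Eqs.~(\ref{green}) and (\ref{kstar}) give $\kappa_*^2\simeq2/(rh)$.

For the two examples Eq.~(\ref{eighteen}) gives $\kappa_*R=4.30$ and $4.26$, to be compared with the measured $3.60$ and $5.08$. The comparison is only indicative, since the constant 18 assumes that the quadrupoles fill the sample uniformly and dominate the response. It does not show that screening is absent in those samples. It shows that values of this size are not by themselves evidence for screening.

(ii) {\em The screened profile is the most probable large fluctuation.} At $\kappa=0$ a profile has the Gaussian weight $\exp[-(y,Ay)/2\sigma^2]$. Fix $(u,u)$ at any value above the elastic one. By Eq.~(\ref{modes}) this value equals $(F_k,F_k)$ for exactly one $k\in(0,\kappa_1)$. Any competing profile has the form $F_k+v$, where $v$ vanishes on the walls and $2(v,F_k)=-(v,v)$. Its value of $(y,Ay)$ exceeds that of $F_k$ by
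\begin{equation}
2k^2(v,F_k)+(v,Av)=(v,Av)-k^2(v,v)>0\ .
\end{equation}
So Eq.~(\ref{F}) is exactly the most probable shape of an unscreened sample with a given, anomalously large, displacement.

(iii) {\em Fits select the resonances.} Fix an anomalous part $y$, and minimize $(u-F_k,u-F_k)$ over $0\le k\le k_{\max}$, with $k_{\max}>\kappa_1$ nonresonant. Suppose that among the resonances in this range $y_n^2$ has a unique, nonzero, maximum at $n=n_*$. Then the best $k$ tends to $\kappa_{n_*}$ as $d_0\to0$.

To see this, divide the range into intervals that each contain one resonance in their interior. On the interval of $\kappa_n$, Eq.~(\ref{modes}) gives $F_k-u_\el=te_n+O(d_0)$ uniformly, where $t=k^2x_n^\el/(\kappa_n^2-k^2)$ and the remainder is orthogonal to $e_n$. The misfit is therefore
\begin{equation}
(y,y)-y_n^2+(y_n-t)^2+O(d_0)\ .
\end{equation}
If $y_n\ne0$, the value $t=y_n$ is reached at $k^2=\kappa_n^2y_n/(y_n+x_n^\el)$, which lies in the interval for small $d_0$. The minimum over the interval thus tends to $(y,y)-y_n^2$, and $n_*$ wins. At the minimum $t\to y_{n_*}\neq0$, which forces $k\to\kappa_{n_*}$.

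This argument uses no statistics. For even screening it yields the selection of resonances reported in Ref.~\cite{Kaur} as a property of the fit, whenever the anomalous part dominates.

A spurious odd parameter arises in the same way. Suppose that both $K_e$ and $K_o$ are determined by setting $\xi=0$ for $e_n\hat{\B r}$ and $e_n\hat{\B\theta}$. For vanishing imposed displacement this means $K\B y_n=\kappa_n^2\mathsf M\B y_n$, where $\mathsf M=\mathrm{diag}(M,\mu)$ and $\B y_n$ collects the radial and tangential amplitudes. The result lies on the resonance curve $\det(\kappa_n^2\mathsf M-K)=0$. Multiplying by $J\B y_n$ gives $K_o=-\frac12\kappa_n^2(\lambda+\mu)\sin2\vartheta$, with $\vartheta$ the polar angle of $\B y_n$. This is nonzero with probability one, and of random sign, although the model has no chirality.

{\bf Theory dependent evaluation:} We now let $\kappa$ be arbitrary but nonresonant. By Eq.~(\ref{master}) the probability density of the first $m$ amplitudes is
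\begin{equation}
p_\kappa=\prod_{n\le m}\frac{|\kappa_n^2-\kappa^2|}{\sqrt{2\pi}\,\sigma\kappa_n}\,e^{-Z_n^2/2}\ ,
\end{equation}
with $Z_n$ expressed through $x_n$. We divide by $p_0$ and expand the squares. Since $\sum\kappa_n^{-2}$ and $\sum x_n^2$ converge, we may let $m\to\infty$:
\begin{equation}
\ln\frac{p_\kappa}{p_0}=\ln|\Delta(\kappa^2)|+\frac{\kappa^2S_1-\frac12\kappa^4S_2}{\sigma^2}\ ,
\label{like}
\end{equation}
where
\begin{equation}
\begin{split}
S_1&=(u-u_\el,u)\ ,\qquad S_2=(u,Gu)\ ,\\
\Delta(\kappa^2)&=\prod_n\big(1-\kappa^2/\kappa_n^2\big)\ .
\end{split}
\end{equation}
At given $\sigma$, these two integrals contain all the information that the profile holds about $\kappa$. For $D=2$,
\begin{equation}
\Delta(\kappa^2)=\frac{\pi aR}{R^2-a^2}\,C(\kappa a,\kappa R)\ .
\label{Delta}
\end{equation}
Indeed, the right side is an entire function of $\kappa^2$ of order $1/2$, it equals 1 at the origin, and it has simple zeros at the $\kappa_n^2$. Hadamard's factorization then gives the product.

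The denominator of Eq.~(\ref{F}) thus multiplies the likelihood, in the role of Whittle's Jacobian in spatial autoregression \cite{Whi}. The likelihood vanishes at the very resonances that attract the fit. The physical reason is that true resonant screening would amplify the random quadrupoles without bound.

Maximizing Eq.~(\ref{like}) gives our replacement for Eq.~(\ref{ratio}):
\begin{equation}
S_1-\kappa^2S_2=\sigma^2\sum_n\frac1{\kappa_n^2-\kappa^2}\ .
\label{main}
\end{equation}
For $D=2$ and $a\ll R$ the right side is $\sigma^2RJ_2(\kappa R)/[2\kappa J_1(\kappa R)]$. Equation~(\ref{like}) is strictly concave in $\kappa^2$ between resonances and tends to $-\infty$ at each of them. There is therefore exactly one root in each gap and one with $\kappa^2<\kappa_1^2$, possibly negative. One keeps the root with the largest likelihood.

The noise strength is measured from the same profile. At the true $\kappa$, the mean square of the left side of Eq.~(\ref{master}) divided by $\kappa_n$, taken over $m$ modes, tends to $\sigma^2$ as $m\to\infty$. A wrong trial value of $\kappa$ changes these terms by a multiple of $x_n/\kappa_n$. That sequence is square summable, so the limit is unaffected.

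To assess Eq.~(\ref{main}), let $U$ be its left side minus its right side, divided by $\sigma^2$. This is the derivative of Eq.~(\ref{like}) with respect to $\kappa^2$. At the true $\kappa$, Eq.~(\ref{master}) gives
\begin{equation}
U=\sum_n\frac{Z_n^2-1+\kappa_nx_n^\el Z_n/\sigma}{\kappa_n^2-\kappa^2}\ .
\label{score}
\end{equation}
Hence $\langle U\rangle=0$. Only the first two moments of $Z_n$ enter, so Eq.~(\ref{main}) holds on average for every $N$, without the Gaussian limit. In that limit the variance of $U$ is the Fisher information,
\begin{equation}
\mathcal I=\sum_n\frac{2}{(\kappa_n^2-\kappa^2)^2}+\frac{(F_\kappa,GF_\kappa)}{\sigma^2}\ .
\label{fisher}
\end{equation}
By the Cram\'er-Rao inequality \cite{LC}, no unbiased estimate of $\kappa^2$ from one profile has a variance below $1/\mathcal I$, however many modes are resolved.

Equation~(\ref{main}) attains this bound in two limits. For a single sample with $\sigma\to0$, solving it to first order in $\sigma$ gives the error
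\begin{equation}
\delta\kappa^2=\frac{\sigma\sum_n(e_n,F_\kappa)Z_n/\kappa_n}{(F_\kappa,GF_\kappa)}\ .
\end{equation}
Its variance is $\sigma^2/(F_\kappa,GF_\kappa)$, which is $1/\mathcal I$ to leading order. In the same limit Eq.~(\ref{ratio}) has the variance $\sigma^2(\phi,A\phi)/(\phi,F_\kappa)^2$. By Eq.~(\ref{width}) this is larger by a factor at least of order $R/h$.

The second limit is that of many independent samples with a common $\kappa$, at any $\sigma$. One then averages $S_1$ and $S_2$ over the samples. For any finite number of modes the model is a smooth Gaussian family, in which $\kappa^2$ is identified by the mean (\ref{modes}). The likelihood equation therefore has a consistent root that asymptotically attains the corresponding bound \cite{LC}.

The bound is explicit at $\kappa=0$ for $D=2$ and $a\ll R$. In units of $R$, Eq.~(\ref{green}) gives
\begin{equation}
\sum_n\kappa_n^{-4}=\mathrm{tr}\,G^2=\frac18\int_0^1r^3(1-r^2)^2dr=\frac1{192}\ .
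\end{equation}
The elastic profile is $\beta\sigma f$ with $f=1/r-r$. Here $Gf=-\frac12r\ln r+\frac18(r^3-r)$, so $(f,Gf)=7/96$. Therefore
\begin{equation}
\mathrm{Var}(\kappa^2R^2)\ge\frac{96}{1+7\beta^2}\ .
\label{limit}
\end{equation}
When noise dominates, a single unscreened profile leaves an uncertainty of about 10 in $\kappa^2R^2$, comparable to $\kappa_1^2R^2\simeq14.7$. Close to a true resonance, in contrast, $\mathcal I$ diverges.

Odd screening in the annulus is treated in the same way. Let $\B u=(u_r,u_\theta)$ and $\B v=\mathsf M^{-1}K\B u$, and let $k_\pm$ be the eigenvalues of $\mathsf M^{-1}K$. For each component $j=r,\theta$, Eq.~(\ref{master}) becomes $\kappa_n^2y_{n,j}-(e_n,v_j)=\sigma_j\kappa_nZ_{n,j}$, with $\sigma_r=\sigma$. The Jacobian of mode $n$ is $(\kappa_n^2-k_+)(\kappa_n^2-k_-)$, and so
\begin{equation}
\begin{split}
\ln\frac{p_K}{p_0}={}&\ln|\Delta(k_+)\Delta(k_-)|\\
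&+\sum_{j=r,\theta}\frac{(y_j,v_j)-\frac12(v_j,Gv_j)}{\sigma_j^2}\ .
\end{split}
\end{equation}
Its maximum determines $K_e$ and $K_o$ together.

{\bf Exact tests in any geometry:} In practice only a finite number of modes is resolved, and $s$ is not known precisely. Both difficulties can be removed, for a body of any shape. Choose $m\ge2$ orthonormal eigenfields $\B e_n$ of $-\cL$ that vanish on the boundary. Let $\Lambda$ be the diagonal matrix of their eigenvalues, and let $\B x$ and $\B x^\el$ be the projections of $\B d$ and $\B d_\el$ on them. Let $B_{nl}$ be the integral in Eq.~(\ref{cov}) for $\B e_n$ and $\B e_l$. This matrix is positive definite, since integration by parts gives $\int\tilde{\B\varepsilon}_\varphi:\tilde{\B\varepsilon}_\varphi\ge\frac12\int|\nabla\B\varphi|^2$.

For a trial value $K_0$, compute $\xi_n=\xi[\B e_n]$ from the data by Eq.~(\ref{xi}), and form $\B z=B^{-1/2}\B\xi$. If $K_0$ is the true value, $\B z$ is an isotropic Gaussian vector. Given its length it is uniformly distributed on a sphere, whatever the value of $s$. Any function of $\B z$ then has a known conditional distribution and provides an exact test, in the manner of Anderson and Rubin \cite{AR}. For instance, $z_1$ divided by the root mean square of the other components has Student's distribution with $m-1$ degrees of freedom. The values of $K_0$ that are not rejected at level $\alpha$ form a region that contains the true $K$ with probability exactly $1-\alpha$. This holds for even and odd screening alike.

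We can identify the best test when the span of the modes is invariant under $K$. This is always the case for even screening. It is also the case for odd screening in the annulus, if the pairs $e_n\hat{\B r}$, $e_n\hat{\B\theta}$ are used. Then $\B\xi=(\Lambda-K)\B x-\Lambda\B x^\el$, so $\B x$ is a function of $\B z$, and its density is
\begin{equation}
p\propto|\det(\Lambda-K)|\,s^{-m}\,e^{-|\B z|^2/2s^2}\ .
\label{dens}
\end{equation}
To test $K_0$ against $K_0+\delta K_1$ with $\delta>0$, where $K_1=1$ or $J$, evaluate at $K_0$
\begin{equation}
T=\B\xi^{\mathsf T}B^{-1}K_1\B x\ .
\label{T}
\end{equation}
Reject $K_0$ when $T$ falls in the upper fraction $\alpha$ of its distribution on the sphere, breaking ties at random. The probability of a false alarm is $\alpha$ for every $s$. Among all tests based on these modes with this property, this one has the largest derivative of the rejection probability at $\delta=0$, for every $s$.

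The proof is the standard conditioning argument \cite{LR}. Let $0\le\chi\le1$ be any test with $\langle\chi\rangle=\alpha$ at $K_0$ for all $s$. The mean of $\chi-\alpha$ on the sphere, times $|\B z|^{m-2}$, then has a vanishing Laplace transform in $|\B z|^2$. So $\chi$ has mean $\alpha$ on almost every sphere. Differentiating Eq.~(\ref{dens}),
\begin{equation}
\partial_\delta\langle\chi\rangle\big|_{\delta=0}=\frac{\langle\chi T\rangle}{s^2}-\alpha\,\mathrm{tr}\big[(\Lambda-K_0)^{-1}K_1\big]\ .
\end{equation}
The second term does not depend on $\chi$. The first is maximized by taking $\chi=1$ on the fraction $\alpha$ of each sphere where $T$ is largest, as claimed.

For the radial modes and $K_0=0$ the recipe is short. Compute $T=\sum_{n\le m}y_nx_n$ and $E=\sum_{n\le m}\kappa_n^2y_n^2$, dropping constant factors. The $p$-value is the probability that
\begin{equation}
E\sum_{n\le m}\frac{w_n^2}{\kappa_n^2}+\sqrt E\sum_{n\le m}\frac{x_n^\el w_n}{\kappa_n}\ge T\ ,
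\label{pvalue}
\end{equation}
for $\B w$ uniform on the unit sphere. This test distinguishes true resonant screening from its imitation. If the true $\kappa$ tends to $\kappa_1$, then $x_1$ diverges by Eq.~(\ref{master}) while the other amplitudes stay finite. Consequently $E\to\infty$ and $T/E\to1/\kappa_1^2$, which is the maximum of $\sum w_n^2/\kappa_n^2$. The $p$-value tends to zero, and screening is detected with probability tending to one.

Finally, in radial geometry one can dispense with both the uniform density and the Gaussian limit. This matters when plastic events are few, or gather near the inflated disk \cite{TOB}. Divide the sample into shells $r_{j-1}<r<r_j$, and let $W(r)=\int_a^ru(t)\,t^Ddt$. With the screening term included, Eq.~(\ref{invert}) becomes
\begin{equation}
r^{D+1}(u/r)'+\kappa^2W-c=r^Dq/M\ ,
\end{equation}
where $q$ now counts only the fixed quadrupoles. Dividing by $r^{D+1}$ and integrating over a shell,
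\begin{equation}
\begin{split}
\eta_j(\kappa,c)&\equiv\Big[\frac ur\Big]_{r_{j-1}}^{r_j}+\int_{r_{j-1}}^{r_j}\frac{\kappa^2W-c}{r^{D+1}}\,dr\\
&=\sum_{i\in\text{shell }j}\frac{Q_{i,rr}}{\omega_DMr_i^D}\ .
\end{split}
\label{shell}
\end{equation}
Assume only that, given their magnitudes, these shell sums have independent and symmetric signs. In two dimensions this holds for independent random orientations, with any positions and strengths, because a rotation by $90^\circ$ reverses $\B Q$. For weights $g_j$ fixed in advance, Hoeffding's inequality for random signs \cite{Hoe,Efr} shows that
\begin{equation}
\Big|\sum_jg_j\eta_j\Big|\le t\,\Big(\sum_jg_j^2\eta_j^2\Big)^{1/2}
\label{hoef}
\end{equation}
holds at the true $(\kappa,c)$ with probability at least $1-2e^{-t^2/2}$. Since there are two unknowns, take two sets of weights, and keep every $\kappa$ for which some $c$ satisfies both inequalities. This set contains the true $\kappa$ with probability at least $1-4e^{-t^2/2}$, for any $N$. We claim no optimality for it.

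{\bf Summary and conclusions:} This Letter had two aims. The first was to find what existing measurements of dipole screening return when the quadrupoles do not screen. The answer follows from Eq.~(\ref{key}), which makes the covariance of the angle averaged displacement proportional to the elastic Green's function. Independent quadrupoles then produce Bessel profiles, an apparent screening length proportional to the system size, parameters close to resonances, and an odd parameter of random sign.

The second aim was to measure screening in spite of this background. Equation~(\ref{main}) reduces to $\kappa^2=S_1/S_2$ for noiseless data, remains correct on average in the presence of random quadrupoles, and attains the bound set by Eq.~(\ref{fisher}) in the two limits stated. Equation~(\ref{T}) gives an exact and locally optimal test for even screening in any geometry, and for odd screening in the annulus. Equation~(\ref{hoef}) gives error bars under much weaker assumptions.

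All these results are analytic. We have not reanalyzed the published displacement fields, and we do not decide whether screening is present in them. A rejection of $\kappa=0$ rules out the assumed background, but it could also be caused by an avalanche whose orientations are correlated across the sample. By Eq.~(\ref{invert}), no analysis of a single profile can exclude all such alternatives. The natural next step is to apply Eq.~(\ref{pvalue}) to existing data, and to check that the residuals $Z_n$ at the measured $\kappa$ are indeed uncorrelated.

\begin{thebibliography}{99}
\bibitem{Esh} J. D. Eshelby, Proc. R. Soc. London A {\bf 241}, 376 (1957).
\bibitem{Lem} A. Lema\^itre, C. Mondal, M. Moshe, I. Procaccia, S. Roy, and K. Screiber-Re'em, Phys. Rev. E {\bf 104}, 024904 (2021).
\bibitem{Mon22} C. Mondal, M. Moshe, I. Procaccia, S. Roy, J. Shang, and J. Zhang, Chaos Solitons Fractals {\bf 164}, 112609 (2022).
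\bibitem{Cha} H. Charan, M. Moshe, and I. Procaccia, Phys. Rev. E {\bf 107}, 055005 (2023).
\bibitem{BMP} B. P. Bhowmik, M. Moshe, and I. Procaccia, Phys. Rev. E {\bf 105}, L043001 (2022); arXiv:2111.11198.
\bibitem{Mon23} C. Mondal, M. Moshe, I. Procaccia, and S. Roy, arXiv:2305.11253.
\bibitem{Fu26} Y. Fu, Y. Jin, A. Kumar, and I. Procaccia, arXiv:2606.08540.
\bibitem{Coh} Y. Cohen {\it et al.}, {\it Odd dipole screening in disordered matter}, arXiv:2310.09942.
\bibitem{Fu24} Y. Fu, H. G. E. Hentschel, P. Kaur, A. Kumar, and I. Procaccia, arXiv:2406.16075.
\bibitem{KSP} A. Kumar, J. Shang, and I. Procaccia, arXiv:2611.11251.
\bibitem{Jin} Y. Jin, I. Procaccia, and T. Samanta, Phys. Rev. E {\bf 109}, 014902 (2024).
\bibitem{TOB} G. Tarjus, M. Ozawa, and G. Biroli, arXiv:2602.19299.
\bibitem{Kaur} P. Kaur, I. Procaccia, and T. Samanta, arXiv:2409.11507.
\bibitem{VFM} F. Pierron and M. Gr\'ediac, {\it The Virtual Fields Method} (Springer, New York, 2012).
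\bibitem{DL} B. A. DiDonna and T. C. Lubensky, Phys. Rev. E {\bf 72}, 066619 (2005).
\bibitem{DM} P. Deheuvels and G. Martynov, in {\it High Dimensional Probability III} (Birkh\"auser, Basel, 2003), p. 57.
\bibitem{Phi} P. C. B. Phillips, Econometrica {\bf 66}, 1299 (1998).
\bibitem{Whi} P. Whittle, Biometrika {\bf 41}, 434 (1954).
\bibitem{LC} E. L. Lehmann and G. Casella, {\it Theory of Point Estimation}, 2nd ed. (Springer, New York, 1998), Chaps. 2 and 6.
\bibitem{AR} T. W. Anderson and H. Rubin, Ann. Math. Stat. {\bf 20}, 46 (1949).
\bibitem{LR} E. L. Lehmann and J. P. Romano, {\it Testing Statistical Hypotheses}, 3rd ed. (Springer, New York, 2005), Chap. 4.
\bibitem{Hoe} W. Hoeffding, J. Am. Stat. Assoc. {\bf 58}, 13 (1963).
\bibitem{Efr} B. Efron, J. Am. Stat. Assoc. {\bf 64}, 1278 (1969).
\end{thebibliography}

\end{document}
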